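\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algo}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Tt}{\widetilde{T}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\dR}{\mathrm{dR}}
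\newcommand{\crys}{\mathrm{crys}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}

\title{The optimal crystalline bound for Picard numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Costa and Sert\"oz bound the number of independent algebraic classes on a variety over a number field by obstructing the Tate classes of one reduction, assuming the Tate conjecture. We sharpen their bound and prove it unconditionally, in every codimension and at every good prime. For K3 surfaces the new bound is the best one obtainable from a finite $p$-adic approximation of the surface. It equals the Picard number at infinitely many primes whenever that number is not $2$, $4$ or $10$. For each of these three values we construct a quartic on which it fails at every prime. Once the height and the N\'eron--Severi lattice of the reduction are used as well, one prime determines the Picard number, at a precision polynomial in the height.
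\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a number field $K\subset\C$, for instance a hypersurface $Z(f)\subset\PP^{2r+1}$. The codimension $r$ subvarieties of $X_{\Kbar}$ span a subspace $A^r(X_{\Kbar})$ of $\HH^{2r}(X_\C,\Q(r))$, whose dimension we denote by $\rho^r(X)$. For a hypersurface as above this is the middle Picard number, and for $r=1$ it is the geometric Picard number $\rho(X)$. Costa and Sert\"oz bound $\rho^r(X)$ by reducing $X$ at a single prime and discarding the Tate classes that the Hodge filtration prevents from lifting. They prove their bound under the full Tate conjecture \cite[Proposition~2.22]{CS}, and they show by example that it can miss the Picard number at a given prime.

We define a bound $\beta_\p(X)$ that is never larger than theirs, and we prove four things.
\begin{enumerate}
\item The inequality $\rho^r(X)\le\beta_\p(X)$ holds for all $X$, all $r$ and all good primes $\p$, with no conjecture assumed (Theorem~\ref{thm:bound}).
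\item For a K3 surface, $\beta_\p(X)$ is the largest Picard number that occurs arbitrarily $\p$-adically close to $X$. It is therefore optimal among bounds computed from a finite approximation of $X$ at $\p$ (Theorem~\ref{thm:optimal}).
\item We determine which K3 surfaces have infinitely many \emph{sharp} primes, that is, primes with $\beta_\p(X)=\rho(X)$. All those with $\rho(X)\notin\{2,4,10\}$ do (Corollary~\ref{cor:sharp}). For each of the three remaining values there is a smooth quartic with no sharp prime (Theorem~\ref{thm:never}).
\item A modified method, which also uses the height of $X$, returns the exact Picard number of every K3 surface from a single prime (Theorem~\ref{thm:exact}). The same holds for abelian varieties (Corollary~\ref{cor:abelian}).
\end{enumerate}

\subsection{Obstructing with the absolute Frobenius}

The method of \cite{CS} keeps the Tate classes that remain in the $r$-th step of the Hodge filtration under all powers of the linear Frobenius $F$. We make two changes. We use the semilinear absolute Frobenius in place of $F$, which leaves a space $L$ that may be smaller. Then we count only the rational part of the characteristic polynomial:
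\[
\beta_\p(X)=\max\{\deg\chi : \chi\in\Q[t] \text{ divides } \det(t-F\mid L)\}.
\]
The Tate conjecture is not needed because the argument can be run on the generic fiber, where $L$ corresponds to the \'etale classes with finite orbit under the decomposition group.

\subsection{When one prime is enough}

Let $X$ be a K3 surface and let $E$ be the endomorphism field of its transcendental Hodge structure. Write $d=[E:\Q]$, and write $\rho_\p$ for the geometric Picard number of the reduction. The Hodge filtration singles out a place of $E$ above $p$, of some local degree $d_\p$, and the obstruction map sees only that place. We show in Theorem~\ref{thm:defect} that, for a set of primes of density one,
\begin{equation}\label{eq:intro}
\beta_\p(X)-\rho(X)=\Bigl(1-\frac{d_\p}{d}\Bigr)\bigl(\rho_\p-\rho(X)\bigr).
\end{equation}
So the obstruction removes exactly the fraction $d_\p/d$ of the jump in Picard number. If $E=\Q$, then almost every prime is sharp. The quartics without a sharp prime come from fields $E$ in which every rational prime has at least two factors.

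\subsection{A limitation and the role of the height}

It is suggested in \cite[\S1.4]{CS} that lattice reduction on the algebraic classes of the special fiber should give the correct Picard number, though without proof. Theorem~\ref{thm:optimal} shows that a proof needs global information. We show that the logarithmic height $h$ of $X$ suffices: for fixed degree of $X$ and of $K$, it is enough to test classes of norm $h^{O(1)}$ to $h^{O(1)}$ digits.

We do not compute the implied constants, and they will be very large. Our sharpness results concern K3 surfaces and abelian varieties only. We do not obtain an unconditional algorithm for the exact Picard number of an arbitrary surface.

\subsection{Previous approaches}

The closest work is \cite{CS}. It builds on the computation of Frobenius in \cite{AKR}, on van~Luijk's comparison of two reductions \cite{vL}, and on two ideas of Elsenhans and Jahnel: using the Galois module structure \cite{EJa}, and obstructing divisors at a single prime \cite{EJb}. Our passage to a rational factor is a use of the first idea. The description of unobstructed Tate classes as local Galois invariants is standard; see \cite{GL}, where the gap between $\Q$- and $\Q_p$-structures is also studied. Maulik and Poonen \cite{MaP} analyze the $p$-adic jumping locus through the theorem of Berthelot and Ogus, as we do in Section~\ref{sec:optimal}.

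Charles \cite{Ch} found the smallest value of $\rho_\p-\rho(X)$ for a K3 surface. The jumps on the other components of the monodromy group are studied in \cite{CEJ} and determined by Huang \cite{Hu}. Lemma~\ref{lem:forced} is a form of this computation. What is new in \eqref{eq:intro} is the part of the jump that survives the obstruction. Our examples are built by the method of \cite{vG,BGS}.

The Picard number of a K3 surface is known to be computable \cite{PTvL}. Hassett, Kresch and Tschinkel \cite{HKT} combine the Kuga--Satake construction with the estimates of Masser and W\"ustholz, and we borrow this idea to bound generators. A polynomial $p$-adic separation estimate for a fixed surface is used in \cite[\S7]{SSTT}. We need one that is uniform in the surface and the prime, and we prove it differently. For complex periods of quartics, Lairez and Sert\"oz \cite{LS} give a separation bound in which the number of digits is exponential in a power of the norm.

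\subsection{Overview}

Section~\ref{sec:bound} proves the unconditional bound. Section~\ref{sec:k3} treats optimality and sharpness for K3 surfaces. Section~\ref{sec:height} brings in the height. Section~\ref{sec:algorithm} states the algorithm, and Section~\ref{sec:examples} contains the examples.

\section{Obstructing Tate classes without the Tate conjecture}\label{sec:bound}

\subsection{Passage to a finite field}

Let $\p$ be a prime of $K$ above $p$, with completion $K_\p$, ring of integers $\cO_\p$ and residue field $k$ of order $q=p^a$. We call $\p$ \emph{good} if $X$ has a smooth projective model $\cX$ over $\cO_\p$, and we write $X_\p$ for its special fiber. The prime may be small or ramified. Put $K_0=W(k)[1/p]$, with maximal unramified extension $K_0^\ur$. Fix embeddings of $\Kbar$ in $\C$ and in $\Kbar_\p$, and let $G_\p\subset G_K$ be the decomposition group.

Let $H=\HH^{2r}_\crys(X_\p/W(k))\otimes\Q$. Let $\varphi$ be $p^{-r}$ times the absolute Frobenius on $H$, and let $F=\varphi^a$, which is $K_0$-linear. The comparison isomorphism of \cite{BO} identifies $H\otimes_{K_0}K_\p$ with de~Rham cohomology and gives the \emph{obstruction map}
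\[
\pi\colon H\longrightarrow \HH^{2r}_\dR(X/K_\p)/\Fil^r .
\]
We extend $\pi$ linearly when we extend scalars. Let $\Tt\subset H$ be the space of vectors fixed by some power of $F$. It is the direct sum of the spaces $T_n=\ker\Phi_n(F)$, where $\Phi_n$ is the $n$-th cyclotomic polynomial.

\begin{definition}
Let $L=\{v\in\Tt : \pi(\varphi^jv)=0\text{ for all }j\ge0\}$. This is a $\varphi$-stable $K_0$-subspace. Put $\chi_L=\det(t-F\mid L)$, and let $\beta_\p(X)$ be the largest degree of a divisor of $\chi_L$ in $\Q[t]$.
\end{definition}

Since $\varphi$ commutes with $F$, we have $\chi_L\in\Q_p[t]$. Its roots are roots of unity, so
\begin{equation}\label{eq:beta}
\beta_\p(X)=\sum_n\deg\Phi_n\cdot\min_{\Phi_n(\zeta)=0}\operatorname{ord}_\zeta\chi_L .
\end{equation}

\subsection{Local Galois invariants}

Let $V=\HH^{2r}_{\text{\'et}}(X_{\Kbar},\Q_p(r))$, and let $V^\fin\subset V$ consist of the vectors with finite $G_\p$-orbit. We use the following facts from $p$-adic Hodge theory \cite{Fo,Ts}.
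\begin{enumerate}
\item[(P1)] The representation $V$ of $G_\p$ is crystalline, and $D_\crys(V)=(H,\varphi)$ with the Hodge filtration shifted by $r$. This identification respects cup products and cycle classes.
\item[(P2)] The Hodge and Newton numbers of a $\varphi$-stable subspace $D\subset H$ satisfy $t_H(D)\le t_N(D)$. If equality holds, then $D=D_\crys(V')$ for a subrepresentation $V'\subset V$.
\item[(P3)] A crystalline representation whose Hodge--Tate weights are all zero is unramified. After extension of scalars, $F$ on its $D_\crys$ is conjugate to the geometric Frobenius.
\end{enumerate}
Taking invariants of open subgroups in $V=\Fil^0(H\otimes B_\crys)^{\varphi=1}$ gives a $G_\p$-equivariant identification
\begin{equation}\label{eq:fin}
V^\fin=\{v\in(H\otimes_{K_0}K_0^\ur)^{\varphi=1} : \pi(v)=0\}.
\end{equation}

\begin{lemma}\label{lem:L}
The representation $V^\fin$ is unramified, $D_\crys(V^\fin)=L$, and the geometric Frobenius has characteristic polynomial $\chi_L$ on $V^\fin$. Moreover $(L\otimes K_\p)\cap\Fil^{r+1}=0$.
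\end{lemma}

\begin{proof}
The representation $V^\fin$ is crystalline and has finite image. So its Hodge--Tate weights vanish and it is unramified by (P3). The subspace $D_\crys(V^\fin)$ is then $\varphi$-stable, is killed by $\pi$, and lies in $\Tt$. Hence it lies in $L$.

Conversely, $t_N(L)=0$ because $F$ has finite order on $L$. Since $L\subset\Fil^r$, we have $t_H(L)\ge0$, with equality exactly when $L\otimes K_\p$ meets $\Fil^{r+1}$ trivially. By (P2) equality holds and $L=D_\crys(V')$ for some $V'\subset V$. By (P3), $V'$ is unramified and Frobenius has finite order on it, so $V'\subset V^\fin$. The claim about $\chi_L$ also follows from (P3).
\end{proof}

\subsection{The bound}

For unramified $\p$, the bound of \cite[Proposition~2.22]{CS} is $\sum_n\dim L_n$, where $L_n$ is the largest $F$-stable subspace of $T_n\cap\ker\pi$.

\begin{theorem}\label{thm:bound}
For every smooth projective $X$, every $r$ and every good prime $\p$,
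\[
\rho^r(X)\le\beta_\p(X)\le\dim_{K_0}L .
\]
If $\p$ is unramified, then $\dim L\le\sum_n\dim L_n$, with equality when $K_\p=\Q_p$.
\end{theorem}

\begin{proof}
Put $A=A^r(X_{\Kbar})$. It is a subspace of rational Betti cohomology, so the comparison with \'etale cohomology makes $A\otimes\Q_p\to V$ injective. The group $G_\p$ permutes subvarieties, and each subvariety has a finite orbit. Hence $G_\p$ preserves $A$, and $A\otimes\Q_p\subset V^\fin$. The characteristic polynomial of the geometric Frobenius on $A$ lies in $\Q[t]$, has degree $\rho^r(X)$, and divides $\chi_L$ by Lemma~\ref{lem:L}. This proves the first inequality, and the second is clear.

Finally, $\bigoplus_nL_n$ is the largest $F$-stable subspace of $\Tt\cap\ker\pi$. It contains $L$, and it equals $L$ when $\varphi=F$.
\end{proof}

\begin{remark}\label{rem:local}
The proof applies to any smooth projective scheme over $\cO_\p$, after embedding $\Kbar_\p$ in $\C$. Also, if $\pi$ is nonzero on $T_n$, then the $n$-th term of \eqref{eq:beta} is at most $\dim T_n-\deg\Phi_n$. So the theorem gives the other bound of Costa and Sert\"oz \cite[Corollary~2.20]{CS} unconditionally too.
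\end{remark}

\subsection{The bound in terms of ranks}

For a monic irreducible factor $\Psi$ of $\Phi_n$ in $\Q_p[t]$, consider the $\Q_p$-linear map on $H$ given by
\[
\Pi_\Psi(v)=\bigl(\Psi(F)v,\ \pi(v),\ \pi(\varphi v),\ \dots,\ \pi(\varphi^{a\deg\Psi-1}v)\bigr).
\]

\begin{proposition}\label{prop:ranks}
We have
\[
\beta_\p(X)=\sum_n\deg\Phi_n\cdot\min_{\Psi\mid\Phi_n}\frac{\dim_{\Q_p}\ker\Pi_\Psi}{a\deg\Psi}.
\]
\end{proposition}

\begin{proof}
If $\Psi(\varphi^a)v=0$, then the vectors $\varphi^jv$ with $0\le j<a\deg\Psi$ span a $\varphi$-stable $\Q_p$-subspace. Thus $\ker\Pi_\Psi=L\cap\ker\Psi(F)$. As $F$ is semisimple on $L$ and $\chi_L\in\Q_p[t]$, this space has $K_0$-dimension $\deg\Psi\cdot\operatorname{ord}_\zeta\chi_L$ for any root $\zeta$ of $\Psi$. Now use \eqref{eq:beta}.
\end{proof}

\section{Sharpness for K3 surfaces}\label{sec:k3}

In this section $X$ is a K3 surface and $r=1$. We write $\rho=\rho(X)$ and $\beta_\p=\beta_\p(X)$. Let $\Lambda_\p$ be the geometric N\'eron--Severi group of $X_\p$, and let $\rho_\p$ be its rank.

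The Tate conjecture holds for $X_\p$ \cite{MP15,KM,IIK}. Thus $\rho_\p$ is the number of eigenvalues of $F$ that are roots of unity, and $\Lambda_\p\otimes\Q_p=(H\otimes K_0^\ur)^{\varphi=1}$. By \cite[Theorem~3.8]{BO}, a power of a line bundle lifts if and only if its class lies in $\Fil^1$. With \eqref{eq:fin} this gives
\begin{equation}\label{eq:kernels}
\NS(X_{\Kbar})\otimes\Q=\ker(\pi\mid\Lambda_\p\otimes\Q),\qquad V^\fin=\ker(\pi\mid\Lambda_\p\otimes\Q_p).
\end{equation}

\subsection{Optimality at finite precision}\label{sec:optimal}

Fix a projective embedding of $\cX$. By an \emph{$N$-approximation} of $\cX$ we mean a smooth closed subscheme $\cX'$ of the same projective space over $\cO_\p$ that agrees with $\cX$ modulo $p^N$. We denote its generic fiber by $X'$. For a quartic, this means changing the equation by a multiple of $p^N$.

\begin{theorem}\label{thm:optimal}
Let $\p$ be a good prime of a K3 surface $X$. For $N$ large enough, every $N$-approximation has $\rho(X')\le\beta_\p$. For every $N$ there is an $N$-approximation, defined over a number field inside $K_\p$, with $\rho(X')=\beta_\p$.
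\end{theorem}

In particular, consider any upper bound for the Picard number that depends only on $\cX\bmod p^N$ and is valid over all number fields inside $K_\p$. Its value at $X$ is at least $\beta_\p$.

\begin{proof}
Let $\xi$ be the hyperplane class and $H_\prim=\xi^\perp\subset H$. The generic fiber of the Hilbert scheme is smooth at $X$, and its tangent space maps onto the first order deformations of $(X,\xi)$. Its $K_\p$-points near $X$ are approximations of $\cX$. They share the special fiber $X_\p$, and so they share $(H,\varphi)$ and $\Lambda_\p$. Only the line $\Fil^2=K_\p\,\omega(X')$ in $H_\prim\otimes K_\p$ varies, and the obstruction map of $X'$ is the cup product with $\omega(X')$.

The comparison isomorphisms are horizontal for the Gauss--Manin connection \cite[Remark~2.9]{BO}. Hence $X'\mapsto[\omega(X')]$ is an analytic map to the quadric of isotropic lines in $H_\prim\otimes K_\p$. By the local Torelli theorem it is a submersion. The ranks in Proposition~\ref{prop:ranks} cannot drop under a small change of $\omega$. So for $X'$ near $X$ we get $\rho(X')\le\beta_\p(X')\le\beta_\p$, using Remark~\ref{rem:local}.

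Let $P=\xi^\perp\subset\Lambda_\p$. The group $G_\p$ acts on $P$ through a finite cyclic quotient $\Gamma$. By Lemma~\ref{lem:L} and \eqref{eq:kernels}, there are a $\Q[\Gamma]$-module $R$ of dimension $\beta_\p-1$ and an equivariant injection
\[
j\colon R\otimes\Q_p\longrightarrow V^\fin\cap(P\otimes\Q_p).
\]
Put $D=(R\otimes K_0^\ur)^{G_\p}$ and choose a $K_0$-basis $b_1,\dots,b_{\beta_\p-1}$ of $D$. Each $j'\in\Hom_\Gamma(R,P\otimes\Q_p)$ induces a map $J'\colon D\to H_\prim$, which depends linearly on $j'$. The sets $J'(D)$ and $j'(R)$ have the same $K_0^\ur$-span. The map $J$ induced by $j$ is injective, and its image lies in $L$.

Consider the following equations for $\omega'\in H_\prim\otimes K_\p$:
\[
\langle\omega',\omega'\rangle=0,\qquad \langle\omega',J'(b_i)\rangle=0\quad(1\le i<\beta_\p).
\]
For $j'=j$ they have the solution $\omega=\omega(X)$, where the gradients are $2\omega$ and the $J(b_i)$. These are linearly independent, because $\omega\notin L\otimes K_\p$ by Lemma~\ref{lem:L}. By the implicit function theorem, there are solutions $\omega'$ tending to $\omega$ as $j'$ tends to $j$.

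Now $\Hom_\Gamma(R,P\otimes\Q)$ is dense in $\Hom_\Gamma(R,P\otimes\Q_p)$, so we may take $j'$ rational and injective. Since the period map is a submersion, $[\omega']=[\omega(X')]$ for a surface $X'$ as close to $X$ as we wish. The classes in $j'(R)$ are unobstructed for $X'$. By \eqref{eq:kernels} they lift, as does $\xi$, so $\rho(X')\ge\beta_\p$.

It remains to descend to a number field. Let $Z$ be the Zariski closure over $\Q$ of the Hilbert point of $X'$. Near this point $Z$ is \'etale over an affine space. As $K$ is dense in $K_\p$, the algebraic points of $Z(K_\p)$ accumulate at $X'$. They are specializations of $X'$, so their Picard numbers are at least $\beta_\p$. The first part of the theorem gives equality.
\end{proof}

\subsection{Tate classes forced by endomorphisms}

Let $U\subset\HH^2(X_\C,\Q(1))$ be the orthogonal complement of the N\'eron--Severi group. Put
\[
E=\End_{\mathrm{Hdg}}(U),\qquad d=[E:\Q],\qquad m=\dim_EU,
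\]
so that $dm=22-\rho$. For a prime $\ell$ put $U_\ell=U\otimes\Q_\ell$. Then $U_\ell\otimes\overline{\Q}_\ell=\bigoplus_\iota U_\iota$, where $\iota$ runs over the embeddings of $E$ and $\dim U_\iota=m$. We use the following results.
\begin{enumerate}
\item[(K1)] The field $E$ is totally real or CM, and the adjoint of $\alpha\in E$ is $\bar\alpha$. Over $\overline{\Q}_\ell$ the Hodge group $G^0$ of $U$ is $\prod_\iota\SO(U_\iota)$ in the first case and $\prod_{\{\iota,\bar\iota\}}\GL(U_\iota)$ in the second \cite{Za}. In the first case $m\ge3$ \cite[Lemma~3.2]{vG}.
\item[(K2)] Hodge classes in tensor powers of $U$ are absolute Hodge \cite[II.6.26]{DMOS}. So $G_K$ acts on each such space of classes through a finite quotient, compatibly with every $U_\ell$.
\item[(K3)] The Zariski closure of the image of $G_K$ in $\GL(U_\ell)$ has identity component $G^0$. This also holds over finitely generated fields of characteristic zero \cite{Ta,An}.
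\end{enumerate}

Let $\gamma\in G_K$ act on $E$ by an automorphism $\tau$ of order $s$. Then $\gamma$ permutes the $U_\iota$ in cycles of length $s$. If $E$ is totally real, the $E$-line $\bigwedge_E^mU$ consists of Hodge classes. By (K2), $\gamma^s$ acts on it by an element of $E$, whose image under $\iota$ is $\det(\gamma^s\mid U_\iota)=\pm1$. This sign $\epsilon(\gamma)$ is therefore independent of $\iota$ and of $\ell$. Define
\[
\Sigma(\gamma)=\begin{cases}
\{\epsilon(\gamma)\} & \text{if $E$ is totally real and $m$ is odd},\\
\{1,-1\} & \text{if $E$ is totally real, $m$ is even and $\epsilon(\gamma)=-1$},\\
\{1\} & \text{if $E$ is CM, $m$ is odd and $\langle\tau\rangle$ contains complex conjugation},\\
\emptyset & \text{otherwise}.
\end{cases}
\]

\begin{lemma}\label{lem:forced}
For $x\in\gamma G^0(\overline{\Q}_\ell)$, each element of $\Sigma(\gamma)$ is an eigenvalue of $x^s$ on each $U_\iota$. Fix an even integer $n>0$. For $x$ in a dense open subset of $\gamma G^0$, these eigenvalues are simple and no other eigenvalue of $x^s$ on any $U_\iota$ is an $n$-th root of unity.
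\end{lemma}

\begin{proof}
Given the first claim, the second is an open condition on an irreducible variety. So it is enough to find one suitable $x$ for each $\iota$.

If $E$ is totally real, then $x^s|U_\iota$ runs through all isometries of determinant $\epsilon(\gamma)$. Such an isometry always has the eigenvalues listed in $\Sigma(\gamma)$. The orthogonal sum of the corresponding eigenlines with general plane rotations is as required.

If $E$ is CM and $\langle\tau\rangle$ does not contain complex conjugation, then $x^s|U_\iota$ runs through $\GL(U_\iota)$ and the claims are clear. In the remaining case $x^{s/2}$ runs through all isomorphisms $U_\iota\to U_{\bar\iota}$. So $b(u,v)=\langle u,x^{s/2}v\rangle$ runs through all nondegenerate bilinear forms on $U_\iota$. Since $x$ is an isometry, $b(x^su,v)=b(v,u)$. Hence $\ker(x^s-1)$ on $U_\iota$ is the radical of the alternating form $b(u,v)-b(v,u)$, and it is nonzero for odd $m$. Take $b$ to be a sum of planes with Gram matrix $\left(\begin{smallmatrix}0&1\\ z&0\end{smallmatrix}\right)$, together with a line if $m$ is odd. The planes give the eigenvalues $z^{\pm1}$ and the line gives $1$, so a general $z$ works.
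\end{proof}

\subsection{Obstructing the forced classes}

The field $E$ commutes with an open subgroup of $G_\p$. It therefore acts on $D_\crys(U_p)\otimes K_0^\ur$, commuting with $\varphi$, and it preserves the Hodge filtration over $\Kbar_\p$. It acts on the line $\Fil^2$ through an embedding $\sigma\colon E\to\Kbar_\p$. By duality it acts on the target of $\pi$ through $\alpha\mapsto\sigma(\bar\alpha)$.

\begin{definition}
Let $w$ be the place of $E$ induced by $\sigma$, and put $d_\p=[E_w:\Q_p]$.
\end{definition}

The line $\Fil^2$ is defined over $K_\p$, so $\sigma$ is $G_\p$-equivariant. In particular $G_\p$ fixes $w$. If $K_\p=\Q_p$, then $d_\p$ is the order of the image of $G_\p$ in $\operatorname{Aut}(E)$.

\begin{proposition}\label{prop:lower}
Let $\p$ be good and let $\gamma\in G_\p$ lift the geometric Frobenius. Then
\[
\beta_\p-\rho\ge\#\Sigma(\gamma)\cdot(d-d_\p).
\]
\end{proposition}

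\begin{proof}
We may assume $\Sigma(\gamma)\ne\emptyset$. Then $\bar w=w$: in the CM case, complex conjugation is a power of $\tau$, and $\tau$ fixes $w$. Decompose $U_p$ according to the places of $E$ above $p$, and let $U'$ be the sum of the factors at places other than $w$. It is stable under $G_\p$. Both nonzero Hodge--Tate weights of $U_p$ occur in the factor at $w$, so $U'$ is unramified by (P3).

The space $U'\otimes\overline{\Q}_p$ is the sum of $d-d_\p$ of the $U_\iota$. Choose one $\iota$ in each $\gamma$-orbit. For $\epsilon\in\Sigma(\gamma)$, Lemma~\ref{lem:forced} with $\ell=p$ gives $0\ne v\in U_\iota$ with $\gamma^sv=\epsilon v$. The vectors $v,\gamma v,\dots,\gamma^{s-1}v$ span a representation of $G_\p$ with finite image, on which $\gamma$ has characteristic polynomial $t^s-\epsilon$. By Lemma~\ref{lem:L}, $\chi_L$ is divisible by
\[
\det\bigl(t-\gamma\mid\NS(X_{\Kbar})\otimes\Q\bigr)\prod_{\epsilon\in\Sigma(\gamma)}(t^s-\epsilon)^{(d-d_\p)/s},
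\]
and this polynomial lies in $\Q[t]$.
\end{proof}

Let $M$ be the orthogonal complement of $\NS(X_{\Kbar})$ in $\Lambda_\p\otimes\Q$. By (P1) we have $M\otimes\Q_p=(D_\crys(U_p)\otimes K_0^\ur)^{\varphi=1}$, so $E$ acts on $M\otimes\Q_p$. By \eqref{eq:kernels},
\begin{equation}\label{eq:M}
\dim L-\rho=\dim_{\Q_p}\ker(\pi\mid M\otimes\Q_p).
\end{equation}

\begin{lemma}\label{lem:upper}
Let $M'\subset M$ be a nonzero rational subspace such that $M'\otimes\Q_p$ is stable under $E$. Then the kernel of $\pi$ on $M'\otimes\Q_p$ has dimension at most $\dim M'-d_\p$.
\end{lemma}

\begin{proof}
The map $\pi$ is injective on $M$ by \eqref{eq:kernels}. So $\pi(M'\otimes\Q_p)$ is a nonzero vector space over the field $\Q_p(\sigma E)$, which has degree $d_\p$ over $\Q_p$.
\end{proof}

\subsection{Sharp primes}

We use the Chebotarev theorem in the following form \cite{SeC}. Let $G$ be the Zariski closure of the image of a finitely ramified $\ell$-adic representation. If $Z\subset G$ is closed, is stable under conjugation and contains no component of $G$, then the primes with Frobenius in $Z$ have density zero.

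\begin{theorem}\label{thm:defect}
Let $X$ be a K3 surface over a number field $K$.
\begin{enumerate}
\item For $\p$ in a set of primes of $K$ of density one,
\[
\beta_\p-\rho=\dim L-\rho=(1-d_\p/d)(\rho_\p-\rho).
\]
\item Suppose that $E$ is totally real and $m$ is odd. Then $\beta_\p\ge\rho+d-d_\p$ at every good prime. For $p$ in a set of rational primes of density one, equality holds at every $\p$ above $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\ell$. The Frobenius polynomials below have rational coefficients and bounded degree. So there is an even $n$ such that every root of unity among their roots has order dividing $n$.

(1) Let $\gamma\in G_\p$ lift the geometric Frobenius. Apply (K3), Lemma~\ref{lem:forced} and the Chebotarev theorem. For a set of $\p$ of density one, the roots of unity among the eigenvalues of $\gamma^s$ on $U_\ell$ are exactly the elements of $\Sigma(\gamma)$, each with multiplicity $d$. By the Tate conjecture,
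\[
M=\bigoplus_{\epsilon\in\Sigma(\gamma)}M^\epsilon,\qquad M^\epsilon=\ker(\gamma^s-\epsilon\mid M),\qquad\dim M^\epsilon=d.
\]
Each $M^\epsilon\otimes\Q_p$ is stable under $E$, because $\gamma^s$ commutes with $E$. The kernel in \eqref{eq:M} is stable under $\gamma$, so it is the sum of its intersections with these spaces. Lemma~\ref{lem:upper} gives $\dim L-\rho\le\#\Sigma(\gamma)(d-d_\p)$. Combine this with Proposition~\ref{prop:lower} and the equality $\rho_\p-\rho=\#\Sigma(\gamma)\,d$.

(2) Here $\#\Sigma(\gamma)=1$ for all $\gamma$. The inequality is then Proposition~\ref{prop:lower}, and Lemma~\ref{lem:forced} gives $\rho_\p-\rho\ge d$. If $\rho_\p-\rho=d$, then Lemma~\ref{lem:upper} with $M'=M$ gives the desired equality. It remains to show that $\rho_\p-\rho=d$ at all primes above almost every $p$, including the primes of higher degree.

Let $I$ be the representation of $G_\Q$ induced from $U_\ell\otimes\overline{\Q}_\ell$, and let $G$ be the Zariski closure of its image, with identity component $G^\circ$. By (K1) and (K3), $I$ is a direct sum of $[K:\Q]d$ representations of $G^\circ$, on each of which $G^\circ$ acts through the full group $\SO_m$ in its standard representation. In particular $G^\circ$ is reductive. Choose a Borel subgroup and a maximal torus in it, and let $\nu$ be the sum of the positive coroots. On each summand the weights of $\nu$ are $m-1,m-3,\dots,1-m$, so the weight zero occurs once.

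Every component of $G$ contains an element $x$ that normalizes the Borel subgroup and the torus. Then $x$ commutes with $\nu$, and some power $x^b$ with $b\ge1$ lies in the torus. We have $(\nu(z)x)^b=\nu(z^b)x^b$. So for general $z$, at most $[K:\Q]d$ eigenvalues of $\nu(z)x$ are $n$-th roots of unity. By the Chebotarev theorem, the same holds for the Frobenius at almost every $p$.

For all but finitely many $p$, its characteristic polynomial on $I$ is $\prod_{\p\mid p}\det(t^{a_\p}-\mathrm{Frob}_\p\mid U_\ell)$, where the residue degrees $a_\p$ sum to $[K:\Q]$. Hence
\[
\sum_{\p\mid p}a_\p(\rho_\p-\rho)\le d\sum_{\p\mid p}a_\p
\]
for almost every $p$. As $\rho_\p-\rho\ge d$ for each $\p$, all these inequalities are equalities.
\end{proof}

Almost all primes have $K_\p=\Q_p$. By Theorem~\ref{thm:bound}, part (1) therefore also gives the exact value of the bound of \cite{CS} at almost all primes.

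\begin{corollary}\label{cor:sharp}
A K3 surface over a number field has only finitely many sharp primes if and only if $E$ is totally real, $m$ is odd, and no rational prime is inert in $E$. In that case $\rho\in\{2,4,10\}$. If $E=\Q$, the sharp primes have density one.
\end{corollary}

\begin{proof}
If $E$ is CM or $m$ is even, then $\Sigma(\gamma)=\emptyset$ on an open subgroup of $G_K$. So $\rho_\p=\rho$ on a set of positive density, as shown by Charles \cite{Ch}.

Suppose $E$ is totally real and $m$ is odd. If one prime is inert in $E$, then the inert primes have positive density. They have $d_\p=d$, and Theorem~\ref{thm:defect}(2) gives infinitely many sharp primes. If no prime is inert, then $d_\p<d$ whenever $p$ is unramified in $E$, and no prime above such a $p$ is sharp.

An inert prime exists exactly when the Galois group of the normal closure of $E$ contains a $d$-cycle. This is automatic if $d$ is $1$ or a prime. Since $m\ge3$ and $dm\le21$, the remaining cases are $(d,m)=(4,3),(4,5),(6,3)$, which give $\rho=10,2,4$. The last claim is Theorem~\ref{thm:defect}(1) with $d=1$.
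\end{proof}

\section{Using the integral structure and the height}\label{sec:height}

In this section $\p$ is unramified and $p$ is odd. Put $W=W(\bar k)$ and $W_N=W/p^N$. All heights are absolute and logarithmic. The letters $c$ and $\kappa$ denote positive constants, which may grow from line to line. They depend only on $[K:\Q]$, the dimension, and the degree of the polarization. In particular they do not depend on $\p$.

\subsection{Abelian varieties}

Let $A/K$ be an abelian variety of dimension $g$, with a polarization of degree $\delta$ and with good reduction at $\p$. Let $h\ge1$ be an upper bound for its stable Faltings height $h_F(A)$. For an endomorphism $u$ of $A$ or of a reduction of $A$, put $|u|^2=\Tr(uu^\dagger)$, where $\dagger$ is the Rosati involution. We use the following results.
\begin{enumerate}
\item[(A1)] For $n\ge3$, abelian varieties of given dimension and polarization degree with level $n$ structure have a fine moduli scheme of finite type over $\Z[1/n]$ \cite[Chapter~7]{GIT}.
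\item[(A2)] On its generic fiber, $\max(1,h_F)$ is bounded above and below by constant multiples of $\max(1,h_{\mathrm{Weil}})$, where $h_{\mathrm{Weil}}$ comes from a fixed locally closed projective embedding. An isogeny of degree $b$ changes $h_F$ by at most $\frac12\log b$. See \cite[\S\S3--4]{Fa}; Zarhin's trick reduces the first statement to principal polarizations.
\item[(A3)] The discriminant of $\End(A_{\Kbar})$ for the Rosati form is at most $ch^\kappa$ \cite{MW}. By Minkowski's second theorem, $\End(A_{\Kbar})\otimes\Q$ is then spanned by endomorphisms with $|u|\le ch^\kappa$.
\item[(A4)] An endomorphism of $A_{\bar k}$ lifts to $A_{W_N}$ if and only if its crystalline action on $\HH^1_\dR(A_W/W)$ preserves $\Fil^1$ modulo $p^N$ \cite{Me}.
\end{enumerate}

The next proposition shows that a small endomorphism which lifts far enough lifts all the way. The idea is to build from it a second moduli point, congruent to a given one, and to apply Liouville's inequality.

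\begin{proposition}\label{prop:separation}
There are $c,\kappa$ with the following property. If $u\in\End(A_{W_N})$ and $N\log p\ge ch(1+|u|)^\kappa$, then the reduction of $u$ to $\bar k$ lies in $\End(A_{\Kbar})\otimes\Q$.
\end{proposition}

\begin{proof}
Let $B=A_W\times A_W$, with the product polarization $\mu$. A subscript $N$ denotes reduction modulo $p^N$. By rigidity, $\End(B_N)$ injects into $\End(B_{\bar k})$. The element
\[
y=(4g+1)!\,\delta\begin{pmatrix}0&u\\-u^\dagger&0\end{pmatrix}
\]
lies in $\End(B_N)$ and satisfies $y^\dagger=-y$. The function $t\mapsto\deg(t-y)$ is a monic integer polynomial of degree $4g$. If $p>4g+1$, it is nonzero modulo $p$ at some $t\in\{1,\dots,4g+1\}$. If $p\le4g+1$, then $p$ divides $y$ and we may take $t=1$. Fix such a $t$ and put
\[
b=\deg(t-y)=\deg(t+y),\qquad\psi=b\,(t+y)(t-y)^{-1}.
\]
Then $p\nmid b$ and $b\le c(1+|u|)^{4g}$. By Cayley--Hamilton, $\psi$ and $\psi^\dagger$ lie in $\Z[y]$. Also $\psi^\dagger\psi=b^2$.

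The kernel of $\psi$ lies in the \'etale group $B_N[b^2]$, so it lifts to a subgroup $C\subset B[b^2]$. Let $\lambda\colon B\to B'=B/C$ be the quotient. Then $\psi=\theta\lambda_N$ for an isomorphism $\theta\colon B'_N\to B_N$. The quasi-isogeny $\mu'=b^2(\lambda^\vee)^{-1}\mu\lambda^{-1}$ has denominator prime to $p$, and it reduces to the homomorphism $\theta^\vee\mu\theta$. As prime-to-$p$ torsion is \'etale, $\mu'$ is itself a homomorphism. It is thus a polarization of $B'$ of the same degree as $\mu$.

Choose a level $4$ structure $\eta$ on $B$, and lift $\theta^*\eta_N$ to a level structure $\eta'$ on $B'$. We obtain two $W$-points
\[
x=(B,\mu,\eta),\qquad x'=(B',\mu',\eta')
\]
of the moduli scheme in (A1), and they agree modulo $p^N$. Their generic points are defined over $K(B[4b^2])$, a number field of degree at most $cb^\kappa$. By (A2), their heights are at most $c(h+\log b)$.

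Fix a finite affine cover of the moduli scheme over $\Z[1/2]$, and fix generators of each coordinate ring. The points $x$ and $x'$ lie in a common chart. If $x\ne x'$, then for some generator $z$ the number $\alpha=z(x)-z(x')$ is nonzero and lies in $p^NW$. Its degree is at most $cb^\kappa$ and its height is at most $c(h+\log b)$. The product formula gives
\[
N\log p\le cb^\kappa(h+\log b).
\]
This contradicts the hypothesis once its constants are large enough.

So $x=x'$, and there is an isomorphism $\theta'\colon B'\to B$ respecting polarizations and level structures. These objects have no nontrivial automorphisms, so $\theta'_N=\theta$. Thus $\psi$ lifts to the endomorphism $\theta'\lambda$ of $B$. The element $\psi+b=2bt(t-y)^{-1}$ is invertible, and
\[
y=t(\psi-b)(\psi+b)^{-1}\in\Q[\psi].
\]
Hence $y$ lies in $\End(B)\otimes\Q$. Its upper right entry gives the claim for $u$.
\end{proof}

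\begin{corollary}\label{cor:abelian}
There are $c,\kappa$ such that the following holds with $\Delta=ch^\kappa$ and any $N$ satisfying $N\log p\ge ch(1+\Delta)^\kappa$. The algebra $\End(A_{\Kbar})\otimes\Q$ is the span of those $u\in\End(A_{\bar k})$ that satisfy $|u|\le\Delta$ and preserve $\Fil^1$ modulo $p^N$. The dimension of the Rosati-symmetric part of this span is $\rho(A)$.
\end{corollary}

\begin{proof}
The span contains $\End(A_{\Kbar})$ by (A3). The other inclusion follows from (A4) and Proposition~\ref{prop:separation}. The symmetric part of $\End(A_{\Kbar})\otimes\Q$ is $\NS(A_{\Kbar})\otimes\Q$.
\end{proof}

\subsection{K3 surfaces}

Let $(X,\xi)$ be a K3 surface over $K$ with a primitive polarization of degree $2e$. Suppose that $p\nmid2e$ and that the polarized surface has good reduction at $\p$. Fix a projective embedding of the coarse moduli space, and let $h\ge1$ be an upper bound for the height of the point $(X,\xi)$. For a quartic one may instead bound the height of the equation, which only changes the constants.

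Let $P=\xi^\perp\subset\Lambda_\p$, with the positive definite norm $|v|^2=-v\cdot v$. On $P$ the map $\pi$ takes values in $\HH^2_\dR(\cX_W/W)/\Fil^1\simeq W$.

We need the Kuga--Satake construction over $\Z[1/2e]$; see \cite{Ri}, \cite[Theorem~3 and its proof]{MP15} and \cite{MP16}. It provides a finite \'etale cover of the moduli stack by a scheme with quasi-projective generic fiber, a polarized abelian scheme $A$ on this cover, and a constant $c_0>0$, with the following properties.
\begin{enumerate}
\item[(S1)] Over $\C$, there is an embedding $\HH^2_\prim(X,\Z(1))\subset\End\HH^1(A,\Z)$ of variations of Hodge structure, under which $\Tr(vv^\dagger)=-c_0\,v\cdot v$.
\item[(S2)] At a $W$-point, there is an embedding $\HH^2_{\dR,\prim}(X/W)(1)\subset\End\HH^1_\dR(A/W)$ that is strictly compatible with the Hodge filtrations. It sends the class of each $v\in P$ to the crystalline realization of some $u_v\in\End(A_{\bar k})$ with $|u_v|^2=c_0|v|^2$.
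\end{enumerate}

\begin{theorem}\label{thm:exact}
There are constants $c,\kappa$, depending only on $e$ and $[K:\Q]$, with the following property. Put $\Delta=ch^\kappa$ and suppose that $N\log p\ge ch(1+\Delta)^\kappa$. Then
\[
\NS(X_{\Kbar})\otimes\Q=\Q\xi\oplus\operatorname{span}_\Q\{v\in P : |v|\le\Delta,\ \pi(v)\equiv0\bmod p^N\}.
\]
\end{theorem}

\begin{proof}
Since $W$ is strictly henselian, $\cX_W$ lifts to a $W$-point of the cover. The corresponding abelian variety $A$ has good reduction and is defined over a number field in $W[1/p]$ of bounded degree over $K$. Heights grow at most linearly when we lift a point along a finite map or apply a morphism. With (A2) this gives $h_F(A)\le ch$.

Let $\mathrm{pr}$ be the projection from $\End\HH^1(A_\C,\Q)$ onto $\HH^2_\prim(X_\C,\Q(1))$ that is orthogonal for the polarization $\Tr(uv^\dagger)$. It is a morphism of Hodge structures. It is also a morphism of local systems on a variety with finitely many components, so its denominator is bounded in terms of $e$. By the Lefschetz $(1,1)$ theorem, it maps $\End(A_{\Kbar})\otimes\Q$ onto the primitive part of $\NS(X_{\Kbar})\otimes\Q$. It does not increase the norm of a Hodge class, since the form is positive definite on Hodge classes. By (A3) and (S1), this primitive part is therefore spanned by integral classes with $|v|\le ch^\kappa$. These classes satisfy $\pi(v)=0$, which proves one inclusion.

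Conversely, let $v\in P$ satisfy $|v|\le\Delta$ and $\pi(v)\equiv0\bmod p^N$. As $p\nmid2e$, the primitive cohomology is a filtered direct summand. So (S2) shows that $u_v$ preserves $\Fil^1$ modulo $p^N$, and $u_v$ lifts to $W_N$ by (A4). Proposition~\ref{prop:separation} shows that $u_v$ lies in $\End(A_{\Kbar})\otimes\Q$. It then preserves the Hodge filtration exactly. By strictness $\pi(v)=0$, and $v\in\NS(X_{\Kbar})\otimes\Q$ by \eqref{eq:kernels}.
\end{proof}

\section{Main Algorithm}\label{sec:algorithm}

We state the algorithm for a smooth hypersurface $X=Z(f)\subset\PP^{2r+1}$. We take a prime $\p$ at which the algorithm of \cite{AKR} applies, as in \cite[\S\S3--4]{CS}. The restrictions on $\p$ serve only to compute Frobenius.

\begin{algo}\label{alg:main}
\emph{Input:} $f$, $\p$ and a precision $N$. \emph{Output:} an upper bound for $\rho^r(X)$.
\begin{enumerate}
\item Choose a basis of $H$ adapted to the Hodge filtration, so that $\pi$ is a coordinate projection.
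\item Compute the matrix of $\varphi$ to $N$ digits. Increase $N$ if needed until the Weil bounds determine the characteristic polynomial $\chi$ of $F$.
\item For each $\Phi_n$ dividing $\chi$ and each irreducible factor $\Psi$ of $\Phi_n$ over $\Q_p$, form the matrix of $\Pi_\Psi$ over $\Q_p$. Let $b_\Psi$ be the size of the largest minor that is provably nonzero at the working precision.
\item Return
\[
\sum_{\Phi_n\mid\chi}\deg\Phi_n\cdot\min_{\Psi\mid\Phi_n}\Bigl\lfloor\frac{a\dim H-b_\Psi}{a\deg\Psi}\Bigr\rfloor .
\]
\end{enumerate}
\end{algo}

\subsection{Justification of the steps}

In step (1) one may use the Griffiths basis together with the $r$-th power of the hyperplane class. Step (2) needs no new cohomological computation, because $F$ is itself obtained from $\varphi$. In step (3) we have $b_\Psi\le\operatorname{rk}\Pi_\Psi$, with equality for large $N$. By Proposition~\ref{prop:ranks}, the output is always at least $\beta_\p(X)$ and equals it for large $N$. By Theorem~\ref{thm:bound}, it is an upper bound for $\rho^r(X)$.

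For a quartic surface, Theorem~\ref{thm:exact} gives an exact variant. One replaces steps (3) and (4) by a search for the short vectors of $P$ on which $\pi$ vanishes modulo $p^N$. This needs the lattice $\Lambda_\p$ and its crystalline classes as further input. We have not implemented either version.

\section{Examples}\label{sec:examples}

We first revisit two surfaces from \cite[\S5.2]{CS}. We then construct surfaces for which no prime is sharp.

\subsection{Two K3 surfaces over the rationals}

\begin{example}
Consider the quartic
\[
x^4+2y^4+2yz^3+3z^4-2x^3w-2yw^3=0.
\]
By the computations in \cite{CS}, it has Picard number $1$, and at $p=67$ the cyclotomic part of the characteristic polynomial of $F$ is $(t-1)(t+1)^3$. By \eqref{eq:kernels}, $\pi$ is nonzero on $T_2$. So $\chi_L=(t-1)(t+1)^2$ and $\beta_{67}=3$. Theorem~\ref{thm:optimal} explains this failure. For every $N$, there is a quartic of Picard number $3$ whose equation has algebraic coefficients in $\Z_{67}$ and agrees with the one above modulo $67^N$.
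\end{example}

\begin{example}
Let $X/\Q$ be the minimal resolution of
\[
w^2=(-y^2/8+yz-z^2)(7x^2/8+5xz+7z^2)(2x^2+3xy+y^2).
\]
It has $\rho=16$ and $E=\Q(\sqrt2)$ \cite{EJc}, so $m=3$. Costa and Sert\"oz show that $p=83$ is sharp. By Theorem~\ref{thm:defect}(2), almost every prime $p\equiv\pm3\bmod8$ is sharp, and no prime $p\equiv\pm1\bmod8$ is.

Now view $X$ over $K=\Q(\sqrt2)$. Every good prime with $K_\p=\Q_p$ has $d_\p=1$, so $G_K$ acts trivially on $E$ by the Chebotarev theorem. At any good unramified $\p$, the field $K_\p$ contains $\sqrt2$. So $D_\crys(U_p)$ splits into two $F$-stable eigenspaces of $E$, each a quadratic space of dimension three. One of them lies in $\Fil^1$, and $F$ has an eigenvalue $\pm1$ on it. Hence $\sum_n\dim L_n\ge17$ at every such prime. In contrast, $\beta_\p=16$ above almost every inert prime, by Theorem~\ref{thm:defect}(2). Over this field the bound of \cite{CS} is never sharp, while $\beta_\p$ is sharp infinitely often.
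\end{example}

\subsection{Quartics without a sharp prime}

The existence of complex K3 surfaces with prescribed real multiplication is proved in \cite{vG,BGS}. We adapt their argument to obtain smooth quartics over number fields.

\begin{lemma}\label{lem:exist}
Let $E$ be totally real of degree $d$, and let $m\ge3$ satisfy $4\le dm\le20$. There is a smooth quartic over a number field with Picard number $22-dm$ and endomorphism field $E$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the rational primitive cohomology of a quartic, a quadratic space of signature $(2,19)$. Choose an $m$-dimensional quadratic space $Q$ over $E$ that has signature $(2,m-2)$ at one real place $\sigma_0$ and is negative definite at the others. Its trace form $\Tr Q$ has signature $(2,dm-2)$.

An indefinite rational form in at least five variables represents every nonzero rational number. So we may split off $21-dm$ negative vectors of prescribed norms from $\Omega$. This leaves a subspace $U$ with the same dimension, signature and determinant as $\Tr Q$. The Hasse invariants of $U$ and $\Tr Q$ differ at an even number of primes. Choose a place of $E$ above each of them. As $m\ge3$, we may change the Hasse invariant of $Q$ at exactly these places, keeping its determinant and signatures. Over a local field, such a change also changes the Hasse invariant of the trace form \cite[Theorem~2.3]{Mi}. By the Hasse--Minkowski theorem we may thus assume $U=\Tr Q$.

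Take a very general isotropic $\omega\in Q\otimes_{\sigma_0}\C$ with $\langle\omega,\bar\omega\rangle>0$. The isotropic cone is irreducible and spans $Q\otimes_{\sigma_0}\C$, and the Galois conjugates of this space span $U\otimes\C$. So no proper rational subspace of $U$ contains $\omega$. Likewise, a rational endomorphism of $U$ with eigenvector $\omega$ is scalar on $Q\otimes_{\sigma_0}\C$ and on each conjugate, and so lies in $E$. Thus $\omega$ defines a Hodge structure on $\Omega$ with transcendental part $U$ and endomorphism field $E$.

The periods of marked smooth quartics contain a nonempty open subset of the period domain. The rational points of the orthogonal group of $\Omega$ are dense in its real points, which act transitively on that domain. So a rational isometry moves $\omega$ to the period of a smooth complex quartic $Y$. This quartic has the required invariants.

Spread $Y$ out to a family of smooth quartics over a variety defined over a number field. By Serre's form of Hilbert irreducibility \cite[\S10.6]{SeM}, some closed fiber $X$ has the same $\ell$-adic Galois image as the generic fiber. Divisor classes and, by (K2), the elements of $E$ specialize from $Y$ to $X$. By (K3), the Picard number and the degree of the endomorphism field are determined by the Galois image. So $X$ has the same invariants as $Y$.
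\end{proof}

\begin{theorem}\label{thm:never}
For each $\rho\in\{2,4,10\}$ there is a smooth quartic $X$ over a number field with Picard number $\rho$, such that $\beta_\p(X)\ge\rho+2$ at every good prime of every finite extension of that field.
\end{theorem}

\begin{proof}
Let $E=\Q(\sqrt{13},\sqrt{17})$. Only $13$ and $17$ ramify, and each is a square modulo the other. The decomposition groups of the unramified primes are cyclic. So every local degree of $E$ is at most $2$. Lemma~\ref{lem:exist} with $m=3$ and $m=5$ gives quartics of Picard number $10$ and $2$. For both, Theorem~\ref{thm:defect}(2) gives $\beta_\p-\rho\ge4-2$.

Now let $E$ be the splitting field of $x^3-4x-1$, whose discriminant is the prime $229$. It is totally real with Galois group $S_3$. Only $229$ ramifies, and its inertia group has order $2$, so its decomposition group does too. Hence every local degree is at most $3$. Taking $m=3$ gives a quartic of Picard number $4$ with $\beta_\p-\rho\ge6-3$.

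These arguments depend only on $X_\C$, so they apply over any finite extension.
\end{proof}

By Theorem~\ref{thm:optimal}, at every prime where its equation has smooth reduction, such a quartic is a $\p$-adic limit of quartics of Picard number at least $\rho+2$. Theorem~\ref{thm:exact} nevertheless recovers its Picard number at any of these primes that is odd and unramified.

\end{document}
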